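\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\wal}{\mathrm{wal}}
\DeclareMathOperator{\av}{av}
\allowdisplaybreaks

\begin{document}

\title{The metrical order of the discrepancy of Halton--Niederreiter sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Halton--Niederreiter sequence consists of digital sequences in different prime bases $q_1,\ldots,q_l$, placed side by side. For one base, almost all generating matrices give discrepancy $N^{-1}$ up to logarithmic factors. In 2014 Larcher asked for the corresponding order for several bases. We show that, up to powers of $\log N$, it is given by the $L_1$-norm of an explicit Walsh sum which does not depend on the dimension, and that it always exceeds $N^{-1}$ by a power of $N$. If the bases include $2,3,5$ and $7$, the exact exponent of $N$ is $-1/2$, as for random points. For large bases the exponent is $-1+\sigma\log(1/\sigma)+O(\sigma)$, where $\sigma=\sum_i 1/\log q_i$.
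\end{abstract}

\section{Introduction and statement of the results}

This paper is concerned with the distribution of sequences which are built from the digits of the integers in several bases at once. The classical example is the Halton sequence, one of the standard node sequences for quasi-Monte Carlo integration. Background can be found in \cite{DP}.

The {\it discrepancy} of the first $N$ terms of a sequence $(\bs x_n)_{n\ge0}$ in $[0,1)^s$ is
$$D_N=\sup_B\left|\frac{\#\{0\le n<N\ :\ \bs x_n\in B\}}{N}-{\rm vol}(B)\right|,$$
where $B$ runs through the half-open axis-parallel boxes in $[0,1)^s$. One speaks of a {\it low-discrepancy sequence} if $ND_N=O((\log N)^s)$. For independent random points $ND_N$ is typically of order $N^{1/2}$.

For a prime $q$ we identify the field $\ZZ_q$ with $\{0,\ldots,q-1\}$. We put $\NN_0=\NN\cup\{0\}$, and $\vec n=(n_0,n_1,\ldots)^\top$ denotes the digit vector of $n=n_0+n_1q+\cdots\in\NN_0$.

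\begin{definition}[Halton--Niederreiter sequences]
A matrix $C\in\ZZ_q^{\NN_0\times\NN_0}$ generates the {\it digital sequence}
$$x_n(C)=\sum_{r\ge0}(C\vec n)_r\,q^{-r-1},\qquad n\in\NN_0,$$
where $C\vec n$ is computed modulo $q$. Let $q_1,\ldots,q_l$ be distinct primes, let $s_1,\ldots,s_l\in\NN$ and let $s=s_1+\cdots+s_l$. Given matrices $C_{i,u}$ over $\ZZ_{q_i}$ for $1\le i\le l$ and $1\le u\le s_i$, the $s$-dimensional sequence $\bs x_n=(x_n(C_{i,u}))_{i,u}$ is called a {\it Halton--Niederreiter sequence}.
\end{definition}

The Halton sequence is the case where $s_i=1$ and all matrices are the identity. A Halton--Niederreiter sequence is uniformly distributed if and only if each of its $l$ components is, see \cite{Hof,HKLP}. Its discrepancy is much less well understood. The class contains low-discrepancy sequences, but a combination of low-discrepancy components need not be of low discrepancy, see Hofer and Larcher \cite{HL} and the account in \cite{L14}.

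For metrical statements we use the product measure $\mu$ under which all entries of all matrices $C_{i,u}$ are independent and uniformly distributed. For one base the typical order is known.

\begin{theorem}[Larcher \cite{L98}; Larcher and Pillichshammer \cite{LP}]\label{th1}
Let $l=1$ and $\varepsilon>0$. For $\mu$-almost all generating matrices we have
$$ND_N=O\big((\log N)^s(\log\log N)^{2+\varepsilon}\big),$$
and $ND_N\ge c(q_1,s)(\log N)^s\log\log N$ for infinitely many $N$, where $c(q_1,s)>0$.
\end{theorem}

Larcher \cite[Open Problem~5]{L14} asked for the analogue for $l\ge2$: find $f$ as large as possible and $g$ as small as possible such that $D_N=\Omega(f(N))$ and $D_N=O(g(N))$ for almost all Halton--Niederreiter sequences with given bases and dimensions. We know of no earlier metrical bounds for this problem other than those which follow from Theorem~\ref{th1} or hold for arbitrary sequences. We will give functions $f$ and $g$ whose ratio is a power of $\log N$.

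Let $e(t)=\exp(2\pi\mathtt{i}t)$ and let $G_q=\ZZ_q^{\NN_0}$, with its Haar probability measure. For $b\in G_q$ put
$$w_q(b,n)=e\big((b_0n_0+b_1n_1+\cdots)/q\big),$$
where $n_0,n_1,\ldots$ are the digits of $n$ in base $q$. For a non-empty set $I\subseteq\{1,\ldots,l\}$ and a finite set $J\subseteq\NN_0$ define a function on $\prod_{i\in I}G_{q_i}$ by
$$S_J^I(\bs b)=\sum_{n\in J}\prod_{i\in I}w_{q_i}(b^{(i)},n),\qquad \bs b=(b^{(i)})_{i\in I}.$$
We write $S_N^I$ if $J=\{0,\ldots,N-1\}$, and we omit $I$ if $I=\{1,\ldots,l\}$. Finally let
$$A(N)=\max_I\|S_N^I\|_1\qquad\mbox{and}\qquad\gamma=\limsup_{N\to\infty}\frac{\log A(N)}{\log N}.$$
These quantities depend on the bases, but not on $s_1,\ldots,s_l$.

\begin{theorem}\label{th2}
Let $l\ge2$. There are $c_1,c_2>0$, depending only on the bases and dimensions, such that for $\mu$-almost all generating matrices and all sufficiently large $N$ we have
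$$c_1\frac{A(N)}{(\log N)^{3l}}\le\max_{M\le N}MD_M\le c_2A(N)(\log N)^{s+4}.$$
The lower bound holds for $ND_N$ itself for all sufficiently large powers $N$ of $2$. In particular, almost surely
$$\limsup_{N\to\infty}\frac{\log D_N}{\log N}=\gamma-1.$$
\end{theorem}

Most of the work lies in finding the size of $A(N)$. It is governed by the sums
$$\kappa=\sum_{i=1}^l\frac{1}{\log q_i}\log\frac{3q_i^2}{2q_i^2+1}\qquad\mbox{and}\qquad\sigma=\sum_{i=1}^l\frac1{\log q_i},$$
which satisfy $\sigma\log\frac43\le\kappa\le\sigma\log\frac32$.

\begin{theorem}\label{th3}
Let $l\ge2$ and $\varepsilon>0$. For all sufficiently large $N$ we have
$$N^{\frac12\min(1,\kappa)-\varepsilon}\le A(N)\le N^{\frac12}.$$
If $\kappa\ge1$, in particular if the bases include $2,3,5$ and $7$, then $\gamma=1/2$, and $\mu$-almost all Halton--Niederreiter sequences satisfy
$$\max_{M\le N}MD_M=N^{1/2+o(1)}.$$
\end{theorem}

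Thus already a second base raises the typical discrepancy by a power of $N$. For the customary choice of the first $l$ primes, with $l\ge4$, a typical sequence has the same exponent as random points. This is not so for all bases.

\begin{theorem}\label{th4}
There is an absolute constant $c>0$ such that for all $l\ge2$ and all bases with $\sigma\le1$ we have
$$\sigma\log\frac1\sigma-5\sigma\le\liminf_{N\to\infty}\frac{\log A(N)}{\log N}\le\gamma\le\sigma\log\frac1\sigma+c\,\sigma.$$
\end{theorem}

\begin{remark}
We do not obtain a closed formula for $\gamma$ when $\kappa<1$. For example, Theorem~\ref{th3} gives $0.367<\gamma\le1/2$ for the bases $2,3$ and $0.487<\gamma\le1/2$ for the bases $2,3,5$. The powers of $\log N$ in Theorem~\ref{th2} have not been optimized.
\end{remark}

The lower bound in Theorem~\ref{th2} comes from one Walsh function with a large sum, which is found by means of pairwise independence. This technique is used in \cite{LP} and goes back to Beck \cite{Beck}. The use of $L_1$-norms and additive energy for metrical discrepancy bounds is due, for subsequences of $(n\alpha)$, to Aistleitner, Hofer and Larcher \cite{AHL,AL}. For Theorem~\ref{th3} we must count integers with restricted digits in all the bases. Such counts are the subject of Furstenberg's intersection conjecture, proved by Shmerkin \cite{Sh} and Wu \cite{Wu}, and for more than two bases by Corso and Shmerkin \cite{CS}. Here the admissible digits vary arbitrarily with their position, and we deduce a suitable version from the main theorem of \cite{CS}.

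\section{Auxiliary results}

From now on $l\ge2$. We write $\lg$ for the logarithm in base $2$. Implied constants may depend on the bases and dimensions. For a power $Q$ of one of the bases, a {\it $Q$-block} is a set $\{aQ,\ldots,(a+1)Q-1\}$ with $a\in\NN_0$.

The functions $w_q(\cdot,n)$, $n\in\NN_0$, are distinct characters of $G_q$. Hence $\|S_N^I\|_2^2=N$ and $1\le A(N)\le N^{1/2}$.

\begin{lemma}\label{le1}
Let $i\in I$ and let $J\subseteq\NN_0$ be finite and non-empty.
\begin{enumerate}
\item If $B\subseteq J$ is a $q_i^j$-block, then $\|S_B^I\|_1\le\|S_J^I\|_1$.
\item We have $\int|S_J^I|\rd b^{(i)}\ge1$ for all values of the other variables.
\item We have $\big\|\max_{M\le N}|S_M^I|\big\|_1\ll\|S_N^I\|_1\log(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_j$ denote integration over the coordinates $b^{(i)}_j,b^{(i)}_{j+1},\ldots$. Expand $S_J^I$ in characters of these coordinates. Each $q_i^j$-block corresponds to one character, and for $B\subseteq J$ the coefficient has modulus $|S_B^I|$. Thus $|S_B^I|\le E_j|S_J^I|$ pointwise, for all such $B$ simultaneously. This gives {\it 1.}, and the case $j=0$ gives {\it 2.} The set $\{0,\ldots,M-1\}$ is a disjoint union of at most $q_i-1$ blocks of each length $q_i^j\le N$. Hence $|S_M^I|\le q_i\sum_{q_i^j\le N}E_j|S_N^I|$, which gives {\it 3.}
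\end{proof}

\begin{lemma}\label{le2}
Let $F:G_q\to[0,N]$ be measurable with $\int F\ge1$, let $0<\eta\le1$, and let $C$ be a matrix over $\ZZ_q$ with independent uniform entries. With probability at least $1-\eta$ there is a $k\in\NN$ with
$$F(C^\top\vec k)\ge\frac{k\,\eta}{4q^2\log(2N)}\int F.$$
\end{lemma}

\begin{proof}
Let $\beta(t)$ be the measure of $\{F\ge t\}$. Since $\int_{1/2}^N\beta(t)\rd t\ge\frac12\int F$, there is a $t$ with $t\beta(t)\ge\int F/(2\log(2N))$. Let $r$ be minimal with $(q^r-1)\beta(t)\ge q/\eta$, so that $q^r\le2q^2/(\eta\beta(t))$. Let $Z$ be the number of $k\in\{1,\ldots,q^r-1\}$ with $F(C^\top\vec k)\ge t$.

Each $C^\top\vec k$ is uniformly distributed on $G_q$, and two of these vectors are independent unless the digit vectors are proportional (compare \cite{LP}). Therefore $\EE Z\ge q/\eta$ and ${\rm Var}\,Z\le(q-1)\EE Z$. By Chebyshev's inequality $Z>0$ with probability at least $1-\eta$. Every $k$ counted by $Z$ satisfies $F(C^\top\vec k)/k\ge tq^{-r}$, which is the assertion.
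\end{proof}

Our next goal is the counting result in Lemma~\ref{le7}. We first quote two theorems.

\begin{definition}[pleasant models, \cite{CS}]
A {\it pleasant model} (with ratio $1/2$) in a Euclidean space $V$ consists of a continuous map $T$ of a compact metric space $X$ with a unique invariant probability measure $P$, and a Borel map $\Delta$ from $X$ to the probability measures on $V$. The map $\Delta$ must be weak$^*$ continuous at $P$-almost every point, and the supports of the $\Delta(x)$ must have bounded cardinality and lie in one bounded set.
\end{definition}

Let $Z_0,Z_1,\ldots$ be independent, $Z_k$ having law $\Delta(T^kx)$. We write $\nu_{x,n}$ for the law of $\sum_{k<n}2^{-k}Z_k$ and $\nu_x$ for the law of the infinite sum. For a subspace $V'\subseteq V$ with orthogonal projection $\pi_{V'}$, and for $p>1$, put
$$d_p(V')=\liminf_{n\to\infty}\frac{-1}{(p-1)n}\int\lg\sum_Q\big(\pi_{V'}\nu_x(Q)\big)^p\rd P(x),$$
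where $Q$ runs through the dyadic cubes of side $2^{-n}$ in $V'$. In particular $d_p(\{0\})=0$. The model has {\it exponential separation} if for $P$-almost every $x$ there is an $R$ such that, for infinitely many $n$, different choices of $z_k\in{\rm supp}\,\Delta(T^kx)$, $0\le k<n$, give sums $\sum_{k<n}2^{-k}z_k$ at distance at least $2^{-Rn}$. We write $\|\Delta\|_p^p$ for the sum of the $p$th powers of the masses of the atoms of $\Delta$.

\begin{lemma}\label{le3}
Suppose that a pleasant model in $V$ has exponential separation, and that $d_p(V)<d_p(V')+1$ for all subspaces $V'\subset V$ of codimension one. Then
$$d_p(V)=\frac{-1}{p-1}\int\lg\|\Delta(x)\|_p^p\rd P(x).$$
\end{lemma}

\begin{proof}
See Corso and Shmerkin \cite[Theorem~1.9]{CS}.
\end{proof}

\begin{lemma}\label{le4}
Let a minimal, uniquely ergodic homeomorphism of an infinite compact metric space $Y$ be a measure-theoretic factor of an invertible ergodic system on a standard probability space. Then this system is isomorphic to a uniquely ergodic homeomorphism of a compact metric space on which the factor map to $Y$ is continuous.
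\end{lemma}

\begin{proof}
This is the relative Jewett--Krieger theorem of Weiss \cite{We}; see also \cite{BCL}.
\end{proof}

The relative positions of the powers of the bases are described by a rotation. Put $\ell_i=\lg q_i$ and $\bs1=(1,\ldots,1)$, and let $Y$ be the closure of $\ZZ\bs1$ in $\prod_{i=1}^l\RR/\ell_i\ZZ$. The map $y\mapsto y+\bs1$ on $Y$ is minimal and uniquely ergodic. We identify $y_i$ with its representative in $[0,\ell_i)$. If $q_i=2$, then $y_i=0$ on $Y$. Otherwise $\ell_i$ is irrational and $y_i$ is uniformly distributed under Haar measure. In both cases the set $\{y_i<1\}$ has measure $1/\ell_i$.

\begin{lemma}\label{le5}
Let $I\subseteq\{1,\ldots,l\}$ be non-empty and let $v_i$, $i\in I$, be non-zero reals. There is an $R$ such that for almost all $y\in Y$ and all sufficiently large $n$ we have
$$\Big|\sum_{i\in I}v_ic_iq_i^{-n}2^{y_i}\Big|\ge2^{-Rn}$$
for all integers $c_i$ with $|c_i|<q_i^{n+1}$ which are not all zero.
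\end{lemma}

\begin{proof}
The identity component $Y_0$ of $Y$ has finite index and is the image of a subspace $H\subseteq\RR^l$. Suppose that $z_i=z_{i'}$ for all $z\in H$, where $i\ne i'$. Then the projection of $Y_0$ to these two coordinates is either trivial or the image of the whole diagonal. The first case is impossible because the projection of $Y$ is infinite. The second is impossible because $\ell_i/\ell_{i'}$ is irrational, so that the image of the diagonal is not closed. Hence we can fix $z\in H$ with pairwise distinct coordinates.

Let $h(t)=\sum_i\beta_i2^{z_it}$ with real $\beta_i$ and $\max|\beta_i|=1$. On $[0,1]$ the derivatives of $h$ up to order $l$ are bounded, and $\max_{0\le r<l}|h^{(r)}(t)|\gg1$ by Vandermonde's determinant. We can therefore split $[0,1]$ into boundedly many intervals, on each of which one fixed derivative of order less than $l$ is $\gg1$ in modulus. It follows that $\{t\in[0,1]:|h(t)|<\eta\}$ has measure $O(\eta^{1/l})$.

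For fixed $y$, the interval $[0,1]$ splits into boundedly many pieces on which $2^{(y+tz)_i}=\theta_i2^{z_it}$ with constants $\theta_i\asymp1$. By Fubini's theorem and the invariance of Haar measure, for any $\beta\ne0$ the set of $y$ with
$$\Big|\sum_i\beta_i2^{y_i}\Big|<\eta\max_i|\beta_i|$$
thus has measure $O(\eta^{1/l})$. For given $n$ the lemma involves at most $2^{O(n)}$ vectors $\beta$, each with $\max|\beta_i|\ge2^{-O(n)}$. For large $R$ the result follows from the Borel--Cantelli lemma.
\end{proof}

Now fix a vector $\xi\in\RR^l$ without zero coordinates and, for each $i$, a finite set $\mathcal F_i$ of probability vectors on $\{0,\ldots,q_i-1\}$. Up to the end of Lemma~\ref{le7}, constants may depend on these data. Let $\mathcal A=\mathcal F_1\times\cdots\times\mathcal F_l$. For $\alpha=(f_1,\ldots,f_l)\in\mathcal A$ and $y\in Y$ let $\Delta(\alpha,y)=\Delta_1\times\cdots\times\Delta_l$, where
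$$\Delta_i=\begin{cases}\sum_{a=0}^{q_i-1}f_i(a)\,\delta_{a2^{y_i}}&\mbox{if }y_i<1,\\ \delta_0&\mbox{otherwise.}\end{cases}$$
On $\Omega=\mathcal A^{\ZZ}\times Y$ let $T$ be the product of the shift and the rotation. For $\omega=((\alpha_k),y)$ put $\Delta(\omega)=\Delta(\alpha_0,y)$ and define $\nu_{\omega,n}$ as above. Let $2^{g(\omega)}$ be the largest mass of an atom of $\Delta(\omega)$, and let $2^{\phi_n(\omega)}$ be the largest mass which $\pi_{\xi^\perp}\nu_{\omega,n}$ gives to a closed ball of radius $2^{-n}$. With $\ell=\ell_1+\cdots+\ell_l$ we have $-\ell\le g\le0$ and $-\ell n\le\phi_n\le0$.

\begin{lemma}\label{le6}
For every ergodic $T$-invariant probability measure $P$ on $\Omega$ we have
$$\limsup_{n\to\infty}\frac1n\int\phi_n\rd P\le\max\Big(1-l,\int g\rd P\Big).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{le4} we may replace $(\Omega,T,P)$ by a uniquely ergodic system $(X,T,P)$ on which $y$ is a continuous function and $\alpha_0$ is a measurable one. Let $\eta>0$. Sets whose boundary has measure zero are dense in the measure algebra. Hence there is a Borel map $\alpha':X\to\mathcal A$, continuous almost everywhere, with $P(\alpha'\ne\alpha_0)<\eta$. Then $\Delta'=\Delta(\alpha',y)$ defines a pleasant model in $\RR^l$. The symbols $\nu'$, $g'$, $\phi_n'$ and $d_p$ refer to this model.

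Fix $p>1$ and put $\tau_i=-(p-1)^{-1}\int\lg\|\Delta_i'\|_p^p\rd P$ and $\tau=\sum_i\tau_i$. The measure $\Delta_i'$ has at most $q_i$ atoms, and it is trivial outside a set of measure $1/\ell_i$. So $0\le\tau_i\le1$. Also $\tau\ge-\int g'\rd P$. We claim that every $k$-dimensional subspace $V\subseteq\xi^\perp$ satisfies
\begin{equation}\label{eqdim}
d_p(V)\ge\min(k,\,k+1-l+\tau).
\end{equation}
We use induction over the projections, as is done for products of self-similar measures in \cite{CS}. The case $k=0$ is trivial. Let $k\ge1$. If $d_p(V)\ge d_p(V')+1$ for some $V'\subset V$ of codimension one, then \eqref{eqdim} follows from the induction hypothesis. Assume that there is no such $V'$.

Let $I$ be the set of coordinates which do not vanish identically on $V$. Then $V\subseteq\RR^I$ is orthogonal to the non-zero vector $(\xi_i)_{i\in I}$, so $|I|\ge k+1$. Choose $v\in V$ with $v_i\ne0$ for all $i\in I$.

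The $i$th coordinate of an atom of $\nu'_{x,n}$ receives a digit at time $t<n$ exactly if $0\le y_i+t-j\ell_i<1$ for an integer $j$. In that case $0\le j\le n$, and the digit $a$ contributes $a2^{y_i}q_i^{-j}$. Different times give different $j$. So the $i$th coordinates for two choices of digits differ by $c_iq_i^{-n}2^{y_i}$ with an integer $|c_i|<q_i^{n+1}$, and $c_i=0$ only if the digits in this coordinate agree.

Take the inner product with $v$ and apply Lemma~\ref{le5}. It shows that the model $\pi_V\Delta'$ has exponential separation, and that $\pi_V$ is almost surely injective on the support of $\prod_{i\in I}\Delta_i'$. Now Lemma~\ref{le3} gives
$$d_p(V)=\sum_{i\in I}\tau_i\ge\tau-(l-|I|)\ge k+1-l+\tau,$$
and \eqref{eqdim} is proved.

The measure $\nu'_x$ is the convolution of $\nu'_{x,n}$ with a measure on a ball of radius $O(2^{-n})$. So $\pi_{\xi^\perp}\nu_x'$ gives mass $\gg2^{\phi_n'(x)}$ to some dyadic cube of side $2^{-n}$. By \eqref{eqdim},
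$$\limsup_{n\to\infty}\frac1n\int\phi_n'\rd P\le-\frac{p-1}p\,d_p(\xi^\perp)\le\frac{p-1}p\max\Big(1-l,\int g'\rd P\Big).$$

It remains to remove the primes. Deleting a convolution factor does not decrease the largest mass of a ball. Inserting one of our factors decreases it by a factor of at most $2^{\ell}$. Therefore
$$\phi_n(x)\le\phi_n'(x)+\ell\,\#\{0\le t<n:\alpha'(T^tx)\ne\alpha_0(T^tx)\}.$$
Moreover $|\int g\rd P-\int g'\rd P|\le\ell\eta$. Let $p\to\infty$ and then $\eta\to0$.
\end{proof}

For $m\in\NN$ we call a pair $(i,j)$ with $1\le i\le l$, $j\in\NN_0$ and $q_i^j<2^m$ a {\it position}. Its {\it level} is $\lambda(i,j)=\lfloor j\ell_i\rfloor\in\{0,\ldots,m-1\}$. An {\it array} $\bs a$ assigns a digit $a_{i,j}\in\{0,\ldots,q_i-1\}$ to each position. Its value $v(\bs a)\in\ZZ^l$ has the coordinates $v_i(\bs a)=\sum_ja_{i,j}q_i^j$. For a function $f$ on $\{0,\ldots,q-1\}$ let $\av f=q^{-1}\sum_af(a)$.

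\begin{lemma}\label{le7}
Let $\xi\in\RR^l$ have no zero coordinate, let $\mathcal F_i$ be finite sets of non-negative functions on $\{0,\ldots,q_i-1\}$, and let $\varepsilon>0$. The following holds for all sufficiently large $m$. For any choice of $f_{i,j}\in\mathcal F_i$ there is a set $U\subseteq\{0,\ldots,m-1\}$, which is a union of at most $\varepsilon m$ intervals, such that for all $h\in\RR^l$
$$\sum_{v(\bs a)\in h+\RR\xi}\ \prod_{(i,j)}f_{i,j}(a_{i,j})\le2^{\varepsilon m+|U|}\prod_{\lambda(i,j)\in U}\av f_{i,j}\prod_{\lambda(i,j)\notin U}\max f_{i,j}.$$
\end{lemma}

\begin{proof}
We may discard zero functions and, by homogeneity, assume that all members of $\mathcal F_i$ are probability vectors. Fix a large integer $K$ and put
$$g_K=\max\Big(1-l,\ \frac1K\sum_{k<K}g\circ T^k\Big).$$
We first show, by the usual argument for semi-uniform ergodic theorems (see \cite{SS}), that
\begin{equation}\label{equnif}
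L:=\limsup_{m\to\infty}\frac1m\sup_{\omega\in\Omega}\Big(\phi_m(\omega)-\sum_{k<m}g_K(T^k\omega)\Big)\le0.
\end{equation}
The measure $\nu_{\omega,n+n'}$ is the convolution of $\nu_{\omega,n}$ with a copy of $\nu_{T^n\omega,n'}$ scaled by $2^{-n}$, and this copy lies in a ball of radius $O(2^{-n})$. Hence $\phi_{n+n'}\le\phi_n+\phi_{n'}\circ T^n+c_0$ for a constant $c_0\ge0$. Cut $\{0,\ldots,m-1\}$ into intervals of length $n$ and two end pieces, and average over the $n$ ways of doing so. This gives
$$\phi_m(\omega)\le\frac1n\sum_{k<m}\big(\phi_n(T^k\omega)+c_0\big)+O(n).$$

Choose $m\to\infty$ and points $\omega_m$ along which $L$ is attained and the measures $m^{-1}\sum_{k<m}\delta_{T^k\omega_m}$ converge to an invariant measure $\overline P$. Its marginal on $Y$ is Haar measure. So for $\overline P$-almost every $\omega$, none of the numbers $y_i+k$ with $k\in\ZZ$ and $q_i$ odd is congruent to $0$ or $1$ modulo $\ell_i$. Near such a point the masses of the atoms of each $\Delta(T^k\omega)$ are constant and their locations are continuous. Thus $g_K$ is continuous there and $\phi_n$ is upper semicontinuous. Both functions are bounded, so for every $n$
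$$L\le\frac1n\int(\phi_n+c_0)\rd\overline P-\int g_K\rd\overline P.$$
For ergodic $P$ the bound in Lemma~\ref{le6} is at most $\int g_K\rd P$. Letting $n\to\infty$, we obtain \eqref{equnif} from the ergodic decomposition of $\overline P$ and Fatou's lemma.

Now let $m$ and the $f_{i,j}$ be given, and take $y=-(m-1)\bs1$. For $0\le k<m$ we have $(y+k\bs1)_i<1$ exactly if there is a position $(i,j)$ of level $m-1-k$, and then $2^{-k}2^{(y+k\bs1)_i}=2^{1-m}q_i^j$. In this case let $f_{i,j}$ be the $i$th entry of $\alpha_k$, and choose all other entries arbitrarily. For the resulting $\omega$, the measure $\nu_{\omega,m}$ is the law of $2^{1-m}v(\bs a)$, where the digits $a_{i,j}$ are independent with laws $f_{i,j}$. The sum in the lemma is therefore at most $2^{\phi_m(\omega)}$.

By \eqref{equnif} there is a residue $k_0$ modulo $K$ with
$$\phi_m(\omega)\le\sum_{\substack{0\le k<m\\k\equiv k_0\ ({\rm mod}\ K)}}\max\Big(K(1-l),\sum_{k\le t<k+K}g(T^t\omega)\Big)+o(m),$$
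where $o(m)$ is uniform in $\omega$. Let $U$ consist of the levels $m-1-t$ from those intervals $[k,k+K)\subseteq[0,m)$ for which the first entry of the maximum is the larger one. It is a union of at most $m/K$ intervals, and
$$2^{\phi_m(\omega)}\le2^{(1-l)|U|+O(K)+o(m)}\prod_{\lambda(i,j)\notin U}\max f_{i,j}.$$
An interval of $K$ levels contains $K/\ell_i+O(1)$ positions $(i,j)$ for each $i$, and $\av f_{i,j}=1/q_i$. Hence $\prod_{\lambda(i,j)\in U}\av f_{i,j}=2^{-l|U|+O(m/K)}$. The lemma follows if $K$ is large enough in terms of $\varepsilon$.
\end{proof}

The last two lemmas serve for Theorem~\ref{th4}. They use the classical inequalities of Bernstein, M.~Riesz and Hardy, for which we refer to \cite{Zy}.

\begin{lemma}\label{le8}
There is an absolute constant $c_3\ge1$ such that for all primes $q$, all $1<p\le2$, all $m\in\NN_0$ and all complex $a_n$ we have
$$\Big\|\sum_{n<q^m}a_nw_q(\cdot,n)\Big\|_{L_p(G_q)}\le\Big(\frac{c_3}{p-1}\Big)^m\Big\|\sum_{n<q^m}a_ne(n\,\cdot)\Big\|_{L_p[0,1]}.$$
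\end{lemma}

\begin{proof}
We need the Marcinkiewicz--Zygmund inequalities with their dependence on $p$. Let $R$ be a trigonometric polynomial with frequencies in $\{0,\ldots,q-1\}$, and put $\|R\|_{r,t}^r=q^{-1}\sum_{b=0}^{q-1}|R((t+b)/q)|^r$. For $r\ge1$, Bernstein's inequality $\|R'\|_r\le2\pi q\|R\|_r$ gives
$$\|R\|_{r,t}^r\le\|R\|_r^r+\frac rq\int_0^1|R|^{r-1}|R'|\le(1+2\pi r)\|R\|_r^r,$$
so $\|R\|_{r,t}\le(1+2\pi)\|R\|_r$. Let $p'=p/(p-1)$ and let $\Pi$ be the projection onto the frequencies $0,\ldots,q-1$. By M.~Riesz's theorem its norm on $L_{p'}$ is at most an absolute constant times $p'$. For $f\in L_{p'}$, the integral $\int R\overline f=\int R\,\overline{\Pi f}$ equals the average of $R\,\overline{\Pi f}$ over the points $(t+b)/q$. Its modulus is thus at most $(1+2\pi)\|R\|_{p,t}\|\Pi f\|_{p'}$. By duality,
\begin{equation}\label{eqMZ}
\|R\|_{p,0}\le(1+2\pi)\|R\|_p\le\frac{c_3}{p-1}\|R\|_{p,t}.
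\end{equation}

Now let $P(t)=\sum_na_ne(nt)$ and $R_t(u)=\sum_{x<q}\sum_{y<q^{m-1}}a_{x+qy}e(xu+yt)$. Then $R_t((t+b)/q)=P((t+b)/q)$. Apply \eqref{eqMZ} to $R_t$ and integrate over $t$ to get
$$\frac1q\sum_{b_0=0}^{q-1}\int_0^1|R_t(b_0/q)|^p\rd t\le\Big(\frac{c_3}{p-1}\Big)^p\|P\|_p^p.$$
For fixed $b_0$ the function $t\mapsto R_t(b_0/q)$ has frequencies in $\{0,\ldots,q^{m-1}-1\}$. The lemma follows by induction on $m$.
\end{proof}

Let $Q_1<Q_2<\cdots$ be all the numbers $q_i^j$ with $j\ge1$, and put $t_k=\log(Q_{k+1}/Q_k)$. Let $\Phi_k\ge1$ be the infimum of $\|S_B\|_1$ over all $Q_k$-blocks $B$. We call $k$ {\it good} if $t_k\ge20$ and $t_{k+1}\ge\log4$. The next lemma applies Hardy's inequality to one digit at a time. Iterations of this kind are known from Littlewood's problem for multidimensional sets, see \cite{Ha}.

\begin{lemma}\label{le9}
If $k$ is good, then $\Phi_{k+1}\ge t_k\Phi_k/20$.
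\end{lemma}

\begin{proof}
Let $Q_k=q^j$ with $q=q_i$, and let $R=Q_{k+1}/Q_k\le q$. Let $J$ be a $Q_{k+1}$-block with least element $n^*$, and put $y(n)=\lfloor n/Q_k\rfloor-\lfloor n^*/Q_k\rfloor$. We first construct weights $\tau(n)$, $n\in J$, such that
\begin{itemize}
\item $\tau(n)=1$ if $n-n^*\le|J|/8$, and $\tau(n)=0$ if $y(n)\ge q/2$;
\item the sum $\widetilde S$, obtained from $S_J$ by inserting the weights, satisfies $\|\widetilde S\|_1\le3\|S_J\|_1$.
\end{itemize}

If $Q_{k+1}\ne qQ_k$, then $qQ_k\ge Q_{k+2}\ge4Q_{k+1}$. Hence $y(n)\le R+1\le q/4+1<q/2$ on $J$, and we take $\tau=1$.

If $Q_{k+1}=qQ_k$, we use a second base $q'$. Let $Q'\ge1$ be the largest power of $q'$ below $Q_k$. Then $q'Q'\ge Q_{k+2}\ge4|J|$, so that $H=|J|/Q'$ satisfies $\exp(20)\le H\le q'/4$. Put $u=\lceil H/8\rceil$, and let $\psi$ be the function of period $q'$ on $\ZZ$ with
$$\psi(y)=2\Big(1-\frac{|y|}{2u}\Big)_+-\Big(1-\frac{|y|}u\Big)_+\qquad\mbox{for }|y|\le q'/2.$$
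In this range $\psi(y)=1$ for $|y|\le u$ and $\psi(y)=0$ for $|y|\ge2u$. Take $\tau(n)=\psi(\lfloor n/Q'\rfloor-\lfloor n^*/Q'\rfloor)$. The argument of $\psi$ lies in $[0,H+1]\subseteq[0,q'/2]$, and it is at most $u$ if $n-n^*\le|J|/8$. If $y(n)\ge q/2$, then $n-n^*\ge|J|/2$ and the argument is at least $H/2-1\ge2u$. This is the first property. Both triangle functions are positive definite, so the Fourier coefficients of $\psi$ have absolute sum at most $3$. As $\tau$ is a function of one digit in base $q'$, the sum $\widetilde S$ is a linear combination of translates of $S_J$ with coefficients of absolute sum at most $3$. This is the second property.

Let $b=b^{(i)}_j$. Grouping the terms by the value of $y(n)$, we have
$$|\widetilde S|=\Big|\sum_{0\le y<q/2}F_y\,e(yb/q)\Big|$$
with functions $F_y$ of the remaining variables. Let $V=\lfloor R/8\rfloor\le q/8$. For $1\le y<V$ the set $\{n:y(n)=y\}$ is a $Q_k$-block in $J$ on which $\tau=1$, so $\|F_y\|_1\ge\Phi_k$. With the Fej\'er kernel $K_V(t)=\sum_{|y|<V}(1-|y|/V)e(yt)\ge0$ we have
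$$\frac1q\sum_{b=0}^{q-1}K_V\Big(t-\frac bq\Big)\sum_{0\le y<q/2}F_y\,e(yb/q)=\sum_{0\le y<V}\Big(1-\frac yV\Big)F_y\,e(yt).$$
Hardy's inequality states that $\sum_{y\ge0}|a_y|/(y+1)\le\pi\int_0^1|\sum_{y\ge0}a_ye(yt)|\rd t$. Applying it and integrating over the remaining variables, we find
$$3\pi\|S_J\|_1\ge\Phi_k\sum_{1\le y<V}\frac{1-y/V}{y+1}\ge(\log V-2)\Phi_k\ge\frac{t_k}2\Phi_k.$$
Since $6\pi<20$, the lemma follows.
\end{proof}

\section{The proof of Theorem~\ref{th2}}

For $k=k_0+k_1q+\cdots$ and $x=\sum_{r\ge0}\zeta_rq^{-r-1}$, the $k$th Walsh function in base $q$ is $\wal_k(x)=e(\sum_rk_r\zeta_r/q)$. Almost surely no vector $C_{i,u}\vec n$ ends in an infinite string of digits $q_i-1$. Then
\begin{equation}\label{eqwal}
\wal_k(x_n(C_{i,u}))=w_{q_i}(C_{i,u}^\top\vec k,n).
\end{equation}

We first bound the mean of the discrepancy by an inequality of Erd\H os--Tur\'an--Koksma type (compare \cite{He}). Let $r_i$ be minimal with $q_i^{r_i}\ge N$. Every box lies between two boxes whose volumes differ by at most $2s/N$ and whose endpoints in the coordinate $(i,u)$ are multiples of $q_i^{-r_i}$. The indicator of an interval with such endpoints is a linear combination of the $\wal_k$ with $k<q_i^{r_i}$. The $k$th coefficient is $O(1/(k+1))$, because for $k\ge q_i^a$ the function $\wal_k$ has integral zero over each $q_i$-adic interval of length $q_i^{-a}$. By \eqref{eqwal}, for all $M\le N$,
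$$MD_M\ll1+\sum_{\substack{\bs k\ne\bs0\\0\le k_{i,u}<q_i^{r_i}}}\frac{|S_M^{I(\bs k)}(\bs b(\bs k))|}{\prod_{i,u}(k_{i,u}+1)},\qquad b^{(i)}(\bs k)=\sum_uC_{i,u}^\top\vec k_{i,u}.$$
Here $I(\bs k)$ is the set of $i$ for which some $k_{i,u}$ is non-zero. The vectors $b^{(i)}(\bs k)$, $i\in I(\bs k)$, are independent and uniformly distributed. Hence Lemma~\ref{le1} gives
\begin{equation}\label{equp}
\EE\max_{M\le N}MD_M\ll A(N)(\log2N)^{s+1}.
\end{equation}

Next we show that there is a $c_4>0$ such that for all $N$ and all $0<\eta\le1$
\begin{equation}\label{eqlow}
\mu\Big(ND_N<c_4\,\eta^lA(N)(\log2N)^{-l}\Big)\le\eta.
\end{equation}
Choose $I$ with $\|S_N^I\|_1=A(N)$, say $I=\{1,\ldots,r\}$. We select $k_1,\ldots,k_r\in\NN$ in turn. Given $k_1,\ldots,k_{i-1}$, let
$$F_i(b)=\int\big|S_N^I(C_{1,1}^\top\vec k_1,\ldots,C_{i-1,1}^\top\vec k_{i-1},b,b^{(i+1)},\ldots,b^{(r)})\big|\rd b^{(i+1)}\cdots\rd b^{(r)}.$$
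We have $0\le F_i\le N$, and $\int F_i\ge1$ by Lemma~\ref{le1}. Apply Lemma~\ref{le2}, with $\eta/l$ in place of $\eta$, to $F_i$ and the matrix $C_{i,1}$, which is independent of the earlier ones. Let $k_i$ be the least integer which it provides. Since $\int F_1=A(N)$ and $\int F_{i+1}=F_i(C_{i,1}^\top\vec k_i)$, with probability at least $1-\eta$ we arrive at
$$\Big|\sum_{n<N}\prod_{i=1}^r\wal_{k_i}(x_n(C_{i,1}))\Big|\gg k_1\cdots k_r\,\eta^lA(N)(\log2N)^{-l}.$$
The product of Walsh functions has modulus one and integral zero. It is constant on each box of a partition of the cube into at most $\prod_iq_ik_i$ boxes. So the left-hand side is at most $ND_N\prod_iq_ik_i$, and \eqref{eqlow} follows.

Taking $N=2^m$ and $\eta=m^{-2}$, the Borel--Cantelli lemma gives the assertion about powers of $2$.

To treat all $N$, let $\overline A(N)=\max_{M\le N}A(M)$. By Lemma~\ref{le1} we have $\overline A(N)\ll A(N)\log(2N)$. Split $\NN$ into the maximal intervals $[N_j',N_j]$, $j=1,2,\ldots$, on which both $\lfloor\lg N\rfloor$ and $\lfloor\lg\overline A(N)\rfloor$ are constant. Then $j\ll\log(2N_j')$. Choose $M_j\le N_j'$ with $A(M_j)=\overline A(N_j')$. Apply Markov's inequality to \eqref{equp} at $N_j$, and apply \eqref{eqlow} at $M_j$ with $\eta=j^{-2}$. Almost surely, for all large $j$,
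$$\max_{M\le N_j}MD_M\le A(N_j)(\log N_j)^{s+3}\qquad\mbox{and}\qquad M_jD_{M_j}\gg\frac{\overline A(N_j')}{(\log N_j')^{3l}}.$$
For $N\in[N_j',N_j]$ we have $N_j<2N$, $A(N_j)\le2\overline A(N)$ and $\overline A(N_j')\ge A(N)/2$. This proves both bounds. The formula for the upper limit follows from them, since $ND_N\ge1$. \hfill$\qed$

\begin{remark}
Let all $s_i=1$. Then Theorem~\ref{th2} also holds for upper triangular matrices whose entries are independent, uniform and non-zero on the diagonal, and uniform above it. Indeed, fix the leading $r\times r$ block of such a matrix $C$. As $k$ runs through $1,\ldots,q^r-1$, the first $r$ entries of $C^\top\vec k$ run through all non-zero vectors. The remaining entries are uniform, and they are independent for non-proportional $\vec k$. Hence
$$q^r\int F-\sup F\le\sum_{1\le k<q^r}\EE F(C^\top\vec k)\le q^r\int F\qquad\mbox{for }F\ge0.$$
The right inequality gives \eqref{equp}. The left one, with the same variance bound as before, gives Lemma~\ref{le2} with a different constant. In this model every single coordinate is a $(0,1)$-sequence and so has low discrepancy (see \cite{DP}). Nevertheless $\max_{M\le N}MD_M=N^{1/2+o(1)}$ almost surely if $\kappa\ge1$.
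\end{remark}

\section{The proof of Theorem~\ref{th3}}

The upper bound was noted before Lemma~\ref{le1}. Put $E(N)=\|S_N\|_4^4$. H\"older's inequality gives $N=\|S_N\|_2^2\le\|S_N\|_1^{2/3}E(N)^{1/3}$, and so $A(N)\ge N^{3/2}E(N)^{-1/2}$. It therefore suffices to prove
\begin{equation}\label{eqen}
E(N)\le N^{\max(2,\,3-\kappa)+o(1)}.
\end{equation}

Let $m$ be minimal with $N\le2^m$. Each $n<N$ has an array of digits, and this array belongs to $\mathcal L=\{\bs a:v(\bs a)\in\RR\bs1\}$. For $n,n'<N$ with arrays $\bs x,\bs y$, let $\bs t(n,n')$ be the array with the entries $t_{i,j}\equiv y_{i,j}-x_{i,j}\pmod{q_i}$. Let $r(\bs t,d)$ be the number of pairs with $\bs t(n,n')=\bs t$ and $n'-n=d$, and let $R(\bs t)$ be the number of $d$ with $r(\bs t,d)>0$. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqCS}
E(N)=\sum_{\bs t}\Big(\sum_dr(\bs t,d)\Big)^2\le\sum_{n,n'<N}R(\bs t(n,n'))\,r(\bs t(n,n'),n'-n).
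\end{equation}

For a pair counted by $r(\bs t,d)$, the digit differences, taken as integers, are $t_{i,j}-q_iu_{i,j}$. Here $u_{i,j}\in\{0,1\}$, and $u_{i,j}=0$ if $t_{i,j}=0$. Thus
$$d=v_i(\bs t)-q_iv_i(\bs u)\qquad\mbox{for }i=1,\ldots,l.$$
This has two consequences. First, $R(\bs t)$ is at most the number of such arrays $\bs u$ in the set $\mathcal L(\bs t)$ of arrays whose value lies on the line
$$(v_i(\bs t)/q_i)_{i}+\RR\,(1/q_1,\ldots,1/q_l).$$
Second, $\bs t$ and $d$ determine $\bs u$, so all pairs counted by $r(\bs t,d)$ have the same integer digit differences.

For digits $x,y,u,z$ in base $q$, let $F_q(x,y,u,z)=1$ if
$$u\le\min(1,|x-y|)\qquad\mbox{and}\qquad0\le z+y-x<q,$$
and let $F_q(x,y,u,z)=0$ otherwise. From \eqref{eqCS} we obtain
$$E(N)\le\sum_{\bs x\in\mathcal L}\ \sum_{\bs y\in\mathcal L}\ \sum_{\bs u\in\mathcal L(\bs t)}\ \sum_{\bs z\in\mathcal L}\ \prod_{(i,j)}F_{q_i}(x_{i,j},y_{i,j},u_{i,j},z_{i,j}),$$
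where $\bs t$ is determined by $\bs x$ and $\bs y$.

We apply Lemma~\ref{le7} to these four sums, starting with the innermost one. Only finitely many functions of one digit occur at each step. The set $U$ depends on the outer variables, so after each step we sum the bound over all unions $U$ of at most $\varepsilon m$ intervals. There are at most $2^{\varepsilon'm}$ of these, where $\varepsilon'\ge\varepsilon$ and $\varepsilon'\to0$ as $\varepsilon\to0$.

For a set $W$ of variables among $x,y,u,z$, let $F_q^W\in[q^{-4},1]$ be the number obtained from $F_q$ by eliminating $z,u,y,x$ in this order, taking the average over a variable in $W$ and the maximum over a variable outside $W$. We get
$$E(N)\le2^{8\varepsilon'm}\max_{U_x,U_y,U_u,U_z}2^{|U_x|+|U_y|+|U_u|+|U_z|}\prod_{(i,j)}F_{q_i}^{W(\lambda(i,j))},$$
where $W(\lambda)$ consists of the variables whose set $U$ contains $\lambda$. The four sets cut the levels into at most $8\varepsilon m+1$ intervals on which $W(\lambda)$ is constant. An interval of length $K$ contains $K/\ell_i+O(1)$ positions for the base $q_i$. It therefore contributes a factor $O(2^{K\chi(W)})$, where
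$$\chi(W)=|W|+\sum_{i=1}^l\frac{\log F_{q_i}^W}{\log q_i}.$$
So \eqref{eqen} follows if $\chi(W)\le\max(2,3-\kappa)$ for all $W$. This is clear for $|W|\le2$.

Put $\rho_q=(2q^2+1)/(3q^2)$, so that $\kappa=-\sum_i\log\rho_{q_i}/\log q_i$. For given $x,y$, the proportion of admissible $z$ is $1-|x-y|/q$. The proportion of admissible $u$ is $1/q$ if $x=y$ and $2/q$ otherwise. The mean of $|x-y|$ is $(q^2-1)/(3q)$. For $|W|=3$ we find:
\begin{enumerate}
\item If $W=\{x,y,z\}$, then $F_q^W=\rho_q$.
\item If $W=\{x,y,u\}$, then $F_q^W=(2q-1)/q^2$.
\item If $u,z\in W$, then $F_q^W\le\max(1/q,\,2(q-1)/q^2)\le(2q-1)/q^2$.
\end{enumerate}
The inequality $(2q-1)/q^2\le\rho_q$ is equivalent to $(q-1)(q-2)\ge0$. Hence $\chi(W)\le3-\kappa$ in all three cases. Finally, for $|W|=4$ we have
$$F_q^W=\frac{2\rho_q}q-\frac1{q^2}\le\frac{\rho_q}{\sqrt q}.$$
The inequality is obvious for $q\ge5$. For $q=2$ it reads $1/2\le3/(4\sqrt2)$, and for $q=3$ it reads $29/81\le19/(27\sqrt3)$. Thus $\chi(W)\le4-l/2-\kappa\le3-\kappa$, and \eqref{eqen} is proved.

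The bases $2,3,5,7$ contribute $0.4150\ldots$, $0.3198\ldots$, $0.2396\ldots$ and $0.2031\ldots$ to $\kappa$, and the sum of these numbers exceeds $1$. The statement about the discrepancy now follows from Theorem~\ref{th2}. \hfill$\qed$

\section{The proof of Theorem~\ref{th4}}

For the upper bound take $p=1+\sigma$. Apply Lemma~\ref{le8} in each of the variables $\theta_i$, $i\in I$, to the polynomial $\sum_{n<N}e(n\sum_{i\in I}\theta_i)$. This turns it into $S_N^I$. Its $L_p$-norm is that of a Dirichlet kernel, which is $O(N^{1-1/p})=O(N^\sigma)$. The integers below $N$ have at most $\sigma\log N+l$ digits in all the bases together. Hence
$$\|S_N^I\|_1\le\|S_N^I\|_p\ll(c_3/\sigma)^{\sigma\log N}N^\sigma,$$
and $\gamma\le\sigma\log(1/\sigma)+(1+\log c_3)\sigma$.

The lower bound is trivial for $\sigma\ge1/20$, so let $\sigma<1/20$. If $k<k'$ are good, then either $k'=k+1$ or $Q_{k'}\ge4Q_{k+1}$. In both cases every $Q_{k'}$-block contains a $Q_{k+1}$-block, and Lemma~\ref{le1} gives $\Phi_{k'}\ge\Phi_{k+1}$. Let $M$ be maximal with $Q_{M+1}\le N$, so that $M=\sigma\log N+O(1)$. Lemmas~\ref{le1} and~\ref{le9} give
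\begin{equation}\label{eqgood}
\log A(N)\ge\sum_{\substack{k\le M\\k\ {\rm good}}}\log\frac{t_k}{20}=\int_{20}^\infty\#\{k\le M:t_k>t,\ t_{k+1}\ge\log4\}\frac{\rd t}t.
\end{equation}

Fix $t>0$. If $t_k\le t$, then the interval $(Q_k,Q_k\exp(t)]$ contains a power of some base $q_{i'}$. Let $Q_k$ run through the powers of $q_i$. For $i'\ne i$ the ratio $\log q_i/\log q_{i'}$ is irrational, so by equidistribution the mean number of powers of $q_{i'}$ in this interval tends to $t/\log q_{i'}$. For $i'=i$ the number is at most $t/\log q_i$. It follows that $\{k:t_k\le t\}$ has upper density at most $\sigma t$.

For $t\ge20$, the set of $k$ counted in \eqref{eqgood} therefore has lower density at least $1-\sigma t-\sigma\log4\ge1-2\sigma t$. By Fatou's lemma,
$$\liminf_{N\to\infty}\frac{\log A(N)}{\log N}\ge\sigma\int_{20}^{1/\sigma}(1-2\sigma t)\frac{\rd t}t\ge\sigma\Big(\log\frac1\sigma-\log20-2\Big).$$
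Since $\log20+2<5$, the theorem follows. \hfill$\qed$

\end{document}
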